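\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Questions}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\f{\frac}
\newcommand\e{\epsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title{Ramanujan's $\Delta$ and the Highest-Lowest Zero of an Entire L-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The L-function of Ramanujan's cusp form $\Delta$ has no nontrivial zero below height $9.2223$. We prove that, apart from $\zeta(s)$ and $L(s,\Delta)$, every cuspidal L-function over $\Q$ with real archimedean type has a nontrivial zero below height $9.2$. For entire L-functions this replaces the constant $14.13472$ in a theorem of S.~D.~Miller by the best possible one. The proof compares the explicit formula for $L(s,\pi)$ with the one for $L(s,\pi\times\tilde\pi)$. For arbitrary archimedean type we show that every horizontal strip of width $35$ contains a nontrivial zero. The previous explicit bound, $41.54$, assumed the generalized Riemann hypothesis. Both of our results are unconditional and hold in every degree.
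\end{abstract}

\section{Introduction}

Among the classical L-functions, $\zeta(s)$ waits longest for its first zero, which comes at height $14.1347\ldots$. Next is the L-function of $\Delta=q\prod_{k\ge1}(1-q^k)^{24}$, at height $9.2223\ldots$ (\cite{Spira}, \cite{Keiper}). This paper is about the following question:
\begin{quotation}
Once $\zeta$ is set aside, how high can the lowest zero be?
\end{quotation}

Throughout, $\pi$ is a unitary cuspidal automorphic representation of $GL_n$ over $\Q$. The \emph{nontrivial zeroes} of $L(s,\pi)$ are the zeroes of its completion. We say $\pi$ has \emph{real archimedean type} if the shifts in its gamma factors are real.

Odlyzko \cite{Odlyzko} reported that the zeta function of every number field other than $\Q$ has a zero below height $14$. Miller \cite[Theorem 1.1]{Miller} considered $\pi$ with real archimedean type and trivial central character. He proved that $L(s,\pi)$ either has a critical zero no higher than the first zero of $\zeta$, or violates the generalized Riemann hypothesis (GRH) in an effective range. Our main result gives the sharp form of his theorem.

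\begin{thm}\label{main}
Let $\pi$ have real archimedean type. Suppose $\pi$ is neither the trivial representation of $GL_1$ nor the representation generated by $\Delta$. Then $L(s,\pi)$ has a nontrivial zero $\rho$ with $|\Im\rho|<9.2$.
\end{thm}

Neither GRH nor the Ramanujan conjecture is assumed, and the central character need not be trivial. We do not assert that $\rho$ is on the critical line, but both of Miller's alternatives now take place below height $9.2$. The completion of $L(s,\Delta)$ has no real zero, since $\Delta(iy)>0$. The computations in \cite{Spira} and \cite{Keiper} therefore give:

\begin{cor}
Among entire L-functions $L(s,\pi)$ of real archimedean type, of all degrees and conductors, the highest lowest zero is at height $9.2223\ldots$. It is attained only by $L(s,\Delta)$.
\end{cor}

Complex shifts change the answer. Bober et al.\ \cite{BCF} present a numerical example of degree $4$ whose lowest zeroes are at heights $\pm14.496$. Assuming GRH and the Ramanujan conjecture, they bound every gap between zeroes by $45.3236$, and they record Bober's suggestion that the least universal bound is below $36$. K\"uhn, Robles and Zaharescu \cite{KRZ} reached $41.54$, again under GRH. Zhao \cite{Zhao} proved unconditionally that a universal bound exists, without giving its value.

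\begin{thm}\label{general}
For every $\pi$, of any archimedean type, and every $t_0\in\R$, the function $L(s,\pi)$ has a nontrivial zero $\rho$ with $|\Im\rho-t_0|<17.5$.
\end{thm}

So consecutive ordinates differ by less than $35$, which confirms Bober's suggestion unconditionally. We do not claim that $35$ is optimal.

Our method belongs to the Stark--Odlyzko positivity technique, as developed by Serre, Poitou and Mestre (see \cite{Odlyzko}, \cite{Mestre}). The device of dividing a test function by $\cosh(x/2)$ comes from there. In \cite{Miller} and \cite{BCF} the primes are removed from the explicit formula by confining the test function to $[-\log2,\log2]$. We keep the primes. If $\pi$ has real archimedean type and no zero below $9.2$, the explicit formula forces its coefficients at small prime powers to be large. Positivity for $L(s,\pi\times\tilde\pi)$ bounds the same coefficients from above, and the two bounds are compatible only for $\Delta$. Rankin--Selberg positivity was used to rule out cusp forms in \cite[\S8]{Miller}, and was carried much further in \cite{CL} and \cite{Chenevier}. For Theorem~\ref{general} we use a test function which nearly vanishes at the logarithms of the small prime powers.

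\section{L-functions and explicit formulas}

Let $N$ be the conductor of $\pi$, let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and write
\[
L(s,\pi)=\prod_p\prod_{j=1}^n(1-\alpha_{p,j}p^{-s})^{-1},\qquad
\Lambda(s,\pi)=L(s,\pi)\prod_{j=1}^n\Gamma_\R(s+\eta_j).
\]
The function $\Lambda(s,\pi)$ is entire unless $L(s,\pi)$ is a shift of $\zeta(s)$. The letter $m$ always denotes a prime power $p^k$, and we put
\[
\lambda(m)=\sum_j\alpha_{p,j}^k,\qquad w(m)=\f{4\log p}{m+1}.
\]

Each local component of $\pi$ is unitary and generic. It is therefore induced from representations $\tau_i|\det|^{\sigma_i}$, where $\tau_i$ is unitary and square-integrable, $|\sigma_i|<\f12$, and the pairs $(\tau_i,\sigma_i)$ are permuted by $\sigma\mapsto-\sigma$ (\cite{JS}, \cite[Appendix]{RS}). At a prime $p$, each $\tau_i$ contributes at most one nonzero $\alpha_{p,j}$, of modulus at most $p^{-\sigma_i}$. Hence
\begin{equation}\label{trivial}
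|\lambda(m)|\le n\cosh(\tfrac12\log m).
\end{equation}

We describe $\pi_\infty$ by $n$ triples $(q_j,\e_j,\nu_j)$, read off from the irreducible summands of its Langlands parameter.
\begin{itemize}
\item A one-dimensional summand has gamma factor $\Gamma_\R(s+\delta+\nu)$ with $\delta\in\{0,1\}$. It gives the triple $(0,(-1)^\delta,\nu)$.
\item A two-dimensional summand has gamma factor $\Gamma_\R(s+a+\nu)\Gamma_\R(s+a+1+\nu)$ with $a\in\{\f12,1,\f32,\ldots\}$. It gives the two triples $(\pm a,0,\nu)$.
\end{itemize}
Here $|\Re\nu_j|<\f12$, and the triples are permuted by $\nu\mapsto-\bar\nu$. Real archimedean type means that all the $\nu_j$ are real.

\subsection{The standard L-function}

A \emph{test function} is a smooth, real, even function $G$ with $G(0)=1$, such that $G$ and each of its derivatives is $O(e^{-cx^2})$ for some $c>0$. Put
\begin{align*}
h(z)&=\int_\R\f{G(x)}{\cosh(x/2)}e^{izx}\,dx,\\
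l(\eta)&=-\log\pi+\int_0^\infty\left(\f{e^{-2x}}x-\f{G(x)e^{(1/2-\eta)x}}{\cosh(x/2)\sinh x}\right)dx .
\end{align*}
For entire $\Lambda(s,\pi)$, Weil's explicit formula (\cite{Mestre}, \cite{RS}) reads
\begin{equation}\label{weil}
\sum_{\Lambda(1/2+iz,\pi)=0}\Re h(z)=\log N+\Re\sum_{j=1}^nl(\eta_j)-\sum_mw(m)G(\log m)\Re\lambda(m).
\end{equation}
The points $z$ satisfy $|\Im z|\le\f12$. If there are poles, they enter the left side with a minus sign. The integral for $l(\eta)$ comes from Gauss's formula for $\Gamma'/\Gamma$ on a line $\Re s>1$, so (\ref{weil}) only requires $\Re\eta_j>-1$.

The identity
\[
\f{e^{\pm x/2}}{\cosh(x/2)\sinh x}=\f1{\sinh x}\pm\f1{1+\cosh x}
\]
shows that $\sum_jl(\eta_j)=\sum_jV(q_j,\e_j,\nu_j)$, where
\begin{equation}\label{V}
V(q,\e,\nu)=-\log2\pi+\int_0^\infty\left(\f{e^{-x}}x-G(x)e^{-\nu x}\left[\f{e^{-|q|x}}{\sinh x}+\f{\e}{1+\cosh x}\right]\right)dx.
\end{equation}

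\subsection{The Rankin--Selberg L-function}\label{rs}

We need the following facts; see \cite[\S2]{ST} for references. The function $\Lambda(s,\pi\times\tilde\pi)$ has simple poles at $0$ and $1$ and no others, and it satisfies the analogue of (\ref{weil}). At every prime power, ramified or not, its coefficients satisfy Brumley's inequality \cite[Lemma 2.2]{ST}
\begin{equation}\label{brumley}
\lambda_{\pi\times\tilde\pi}(m)\ge|\lambda(m)|^2.
\end{equation}
Its gamma factor is that of the tensor product of the Langlands parameters, so its archimedean term is
\begin{equation}\label{rsarch}
\sum_{j,k}V(q_j-q_k,\ \e_j\e_k,\ \nu_j-\nu_k).
\end{equation}
(The product of two summands with the same $a$ contains a twist of $1\oplus\mathrm{sgn}$. The two signs cancel in (\ref{V}).)

The conductor $N'$ of $\pi\times\tilde\pi$ satisfies $N'\le N^{2n}$ by \cite{BH}, and $N'=1$ if $n=1$. If $n=2$ then
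\begin{equation}\label{cond2}
N'\le N^2 .
\end{equation}
To see this, let $c$ be the conductor exponent of $\pi_p$. For a principal series induced from $\chi_1,\chi_2$, the exponent of $N'$ is twice that of $\chi_1/\chi_2$, hence at most $2c$. For a twist of the Steinberg representation it is $2\le2c$. For a supercuspidal representation, the Langlands parameter has the single ramification break $c/2-1$. Its tensor product with its dual has no larger break, and so has exponent at most $4\cdot c/2$.

\subsection{A criterion}

\noindent{\bf Definition}: A test function is \emph{admissible for $T$} if $\Re h(t+iv)\le0$ whenever $|t|\ge T$ and $|v|\le\f12$.

\medskip
Suppose $G$ is admissible for $T$, and $\Lambda(s,\pi)$ is entire with no zero in $|\Im s|<T$. Then (\ref{weil}) gives
\begin{equation}\label{crit}
\log N+\Re\sum_{j=1}^nl(\eta_j)\le\sum_mw(m)G(\log m)\Re\lambda(m).
\end{equation}
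We prove both theorems by contradicting this inequality.

\section{Three test functions}

We will use
\begin{gather*}
F(x)=e^{-x^2/3},\qquad
G_1(x)=e^{-x^2}\left(\f52\cos\f{15x}2-\f32\cos\f{17x}2\right),\\
G_2(x)=e^{-x^2}\sum_kb_k\cos kx,
\end{gather*}
where the nonzero $b_k$ are
\[
\begin{array}{c|rrrrrrrrrr}
k&1&3&4&5&7&9&11&13&15&17\\ \hline
1000\,b_k&250&-115&-180&200&130&160&128&140&400&-113
\end{array}
\]
Thus $\sum b_k=1$, $\sum|b_k|=1.816$ and $\sum b_k^2<0.4$.

\subsection{Signs in the critical strip}

For $|v|\le\f12$, the function $\cosh(vx)/\cosh(x/2)$ is the characteristic function of a symmetric random variable $Y_v$. Indeed $Y_{\pm1/2}=0$, and otherwise $Y_v$ has density $\cos\pi v\cosh\pi y/(\cosh^2\pi y-\sin^2\pi v)$. We have
\[
\E Y_v^2=\tfrac14-v^2,\qquad \E\cosh(sY_v/2)=\f{\cos(vs/2)}{\cos(s/4)}\quad(|s|<2\pi).
\]
If $\hat G(t)=\int_\R G(x)e^{itx}dx$, then
\begin{equation}\label{smear}
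\Re h(t+iv)=\E\,\hat G(t-Y_v).
\end{equation}
In particular $\Re h>0$ throughout the strip when $G=F$. To treat $G_1$ and $G_2$, put
\[
H_v(s)=\E e^{-(s-Y_v)^2/4},\qquad B(s)=\f{e^{-s^2/4}}{\cos(s/4)}.
\]

\begin{lem}\label{ratio}
Let $|v|\le\f12$ and $0\le s\le1$. Then $H_v(s')/H_v(s)$ is at most $B(s')/B(s)$ for $s\le s'<2\pi$, and at most $1/1800$ for $s'\ge6.5$.
\end{lem}
\begin{proof}
By symmetry, $H_v(s)=e^{-s^2/4}\,\E[e^{-Y_v^2/4}\cosh(sY_v/2)]$. The function $e^{-y^2/4}$ decreases with $|y|$, while $\cosh(s'y/2)/\cosh(sy/2)$ increases. Chebyshev's correlation inequality, for the law of $Y_v$ weighted by $\cosh(sy/2)$, gives
\[
\f{H_v(s')}{H_v(s)}\le e^{(s^2-s'^2)/4}\,\f{\E\cosh(s'Y_v/2)}{\E\cosh(sY_v/2)}
=\f{B(s')\cos(vs'/2)}{B(s)\cos(vs/2)}\le\f{B(s')}{B(s)}.
\]
Now let $s'\ge6.5$. Since $y^2/4\ge3y-9$, we have $H_v(s')\le e^{9-3s'}/\cos\f32<0.00039$. Jensen's inequality gives $H_v(s)\ge e^{-5/16}>0.73$.
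\end{proof}

\begin{prop}
$G_1$ is admissible for $T=9.2$, and $G_2$ is admissible for $T=17.5$.
\end{prop}
\begin{proof}
By (\ref{smear}), a term $e^{-x^2}\cos kx$ contributes $\f{\sqrt\pi}2(H_v(t-k)+H_v(t+k))$ to $\Re h(t+iv)$. In both functions the top frequency $k_*$ has a negative coefficient. Take $t=T$ and divide by $\f{\sqrt\pi}2H_v(T-k_*)$. By Lemma~\ref{ratio}, the positive terms for $G_1$ add up to at most
\[
\f52\left(\f{B(1.7)}{B(0.7)}+\f1{1800}\right)<\f52(0.5933+0.0006)<\f32 .
\]
For $G_2$ they add up to at most
\[
0.4\,\f{B(2.5)}{B(0.5)}+0.14\,\f{B(4.5)}{B(0.5)}+\f{2.276}{1800}<0.1093+0.0022+0.0013<0.113 .
\]
So in both cases $\Re h(T+iv)<0$ for $|v|\le\f12$.

When $v=\pm\f12$ we have $H_v(s)=e^{-s^2/4}$, and each ratio $H_v(t\pm k)/H_v(t-k_*)$ with $k<k_*$ decreases in $t$. Hence $\Re h<0$ on the whole boundary of the half-strip $t\ge T$, $|v|\le\f12$. Since $h\to0$ at infinity there, the maximum principle gives $\Re h\le0$ inside. Finally, $h$ is even.
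\end{proof}

\subsection{Values at the prime powers}

Rounded to the digits shown, we have the following values at $x=\log m$.
{\small
\[
\begin{array}{c|rrrrrrr}
m&2&3&4&5&7&8&9\\ \hline
G_1&-.1350&.1657&-.3617&.1153&-.0021&-.0406&-.0262\\
w\,G_1^2/F&.0198&.0451&.1377&.0338&.0000&.0021&.0015\\
G_2&.00003&-.00075&.00003&.00108&-.01133&.00238&-.00237
\end{array}
\]}

\begin{lem}\label{primes}
(a) The sum $C=\sum_mw(m)G_1(\log m)^2/F(\log m)$ is less than $\f14$. If either of the terms $m=3$, $m=4$ is omitted, it is less than $\f15$.

(b) We have $\sum_m2m^{-1/2}(\log p)\,|G_2(\log m)|<0.0395$.
\end{lem}
\begin{proof}
(a) The terms $m\le9$ contribute less than $0.2402$. Since $|G_1(x)|\le4e^{-x^2}$, the others contribute at most $64\int_{\log10}^\infty xe^{-5x^2/3}dx<0.0028$. So $C<0.243$, and the table gives the second claim.

(b) The terms $m\le9$ contribute less than $0.0224$. For the others use $|G_2(x)|\le1.816\,e^{-x^2}$. The values of $2m^{-1/2}(\log p)e^{-\log^2m}$ at $m=11,13$ add up to less than $0.0066$. Its sum over $m\ge16$ is at most $\int_{\log15}^\infty2xe^{x/2-x^2}dx<0.0028$. Finally, $1.816\cdot0.0094<0.0171$.
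\end{proof}

\section{The sharp bound for $\pi_\infty$ real}

In this section $\pi$ has real archimedean type. Theorem~\ref{main} comes from comparing the two quantities
\begin{align*}
X&=\f1n\Big(\log N+\f12\sum_{j=1}^n\log(q_j^2+34)\Big)-\log2\pi,\\
R&=\f1{n^2}\sum_mw(m)F(\log m)|\lambda(m)|^2 .
\end{align*}

\subsection{The gamma factors}

\begin{lem}\label{lower}
For $G=G_1$ we have $\log N+\sum_jl(\eta_j)\ge nX$.
\end{lem}
\begin{proof}
The triples are permuted by $\nu\mapsto-\nu$, so we may replace $e^{-\nu x}$ by $\cosh\nu x$ in (\ref{V}). We show that each term is then at least $\f12\log(q^2+34)-\log2\pi$. We may assume $q\ge0$. Put
\[
\omega(x)=\f{x\cosh\nu x}{\sinh x},\qquad
J(z)=\int_0^\infty\big(e^{-x}-e^{-x^2}\omega(x)e^{-zx}\big)\f{dx}x,
\]
and let $z_1=q+\f{15}2i$, $z_2=q+\f{17}2i$. Apart from $-\log2\pi$, the term in question is
\begin{equation}\label{term}
\Re\left(\tfrac52J(z_1)-\tfrac32J(z_2)\right)-\e\int_0^\infty\f{G_1(x)\cosh\nu x}{1+\cosh x}\,dx .
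\end{equation}

We first expand $J$. Let $c=\f16-\f{\nu^2}2$, so that $\f1{24}\le c\le\f16$. By partial fractions,
\[
\omega(x)=1-cx^2-2\sum_{k\ge1}\f{(-1)^k\cos(\pi k\nu)\,x^4}{\pi^2k^2(x^2+\pi^2k^2)} .
\]
On the ray $\arg x=-\pi/4$ the number $x^2$ is imaginary, so $|\omega(x)-1+cx^2|\le|x|^4/45$. The function $r(x)=e^{-x^2}\omega(x)-1+(1+c)x^2$ equals
\[
e^{-x^2}(\omega(x)-1+cx^2)+(e^{-x^2}-1+x^2)-cx^2(e^{-x^2}-1).
\]
On the ray it is therefore bounded by $(\f1{45}+\f12+\f16)|x|^4=\f{31}{45}|x|^4$. For $z=q+it$ with $q,t>0$,
\[
J(z)=\log z+\f{1+c}{z^2}-\int_0^\infty r(x)e^{-zx}\f{dx}x .
\]
Rotate the contour to the ray, where $|e^{-zx}|=e^{-(q+t)|x|/\sqrt2}$. This gives
\begin{equation}\label{J}
\left|J(z)-\log z-\f{1+c}{z^2}\right|\le\f{31}{45}\cdot\f{24}{(q+t)^4}\le\f{16.6}{|z|^4}.
\end{equation}
By continuity the bound also holds for $q=0$.

Let $u=|z_1|^{-2}\le\f4{225}$ and $u'=|z_2|^{-2}=u/(1+16u)$. We use $\log(1+y)\le y-\f{y^2}2+\f{y^3}3$, valid for $y>-1$. The resulting cubic term is positive and can be dropped, so
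\begin{align*}
\tfrac52\log|z_1|-\tfrac32\log|z_2|-\tfrac12\log(q^2+34)
&=-\tfrac34\log(1+16u)-\tfrac12\log(1-\tfrac{89}4u)\\
&\ge-\tfrac78u+219u^2 .
\end{align*}
Next, $u-u'\ge16u'^2$ and $u'\ge\f{225}{289}u$, so
\[
\Re\left(\tfrac52z_1^{-2}-\tfrac32z_2^{-2}\right)=u+\tfrac32(u-u')-281.25\,u^2+216.75\,u'^2\ge u-136u^2 .
\]
After multiplication by $1+c$ this is at least $\f{25}{24}u-159u^2$. The errors from (\ref{J}) total at most $67u^2$. Hence the first part of (\ref{term}) exceeds $\f12\log(q^2+34)$ by at least $u/6-7u^2$. This is positive, and it is greater than $0.0007$ when $q=0$.

The second part of (\ref{term}) occurs only when $q=0$. On the line $\Im x=\pi/2$ we have $|\cosh\nu x|\le\cosh(\Re x)=|1+\cosh x|$. Moving the contour there gives, for $t\ge\f{15}2$,
\[
\left|\f12\int_\R\f{e^{-x^2+itx}\cosh\nu x}{1+\cosh x}dx\right|\le\f{\sqrt\pi}2e^{\pi^2/4-\pi t/2}<0.0001 .
\]
So the second part is less than $0.0004$ in absolute value.
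\end{proof}

\subsection{The coefficients}

\begin{lem}\label{upper}
We have
\[
R\le\f1{n^2}\Big(6.14-0.635\,n+\log N'+\sum_{j,k}\log|q_j-q_k+i|\Big)-\log2\pi .
\]
\end{lem}
\begin{proof}
Apply the explicit formula to $\pi\times\tilde\pi$ with $G=F$. The zeroes contribute positively, and the poles give $h(\f i2)+h(-\f i2)=2\sqrt{3\pi}<6.14$. By (\ref{brumley}), $n^2R$ is at most $6.14+\log N'$ plus the sum (\ref{rsarch}).

Using the symmetry $\nu\mapsto-\nu$ in each index separately, we may replace $e^{-(\nu_j-\nu_k)x}$ in (\ref{rsarch}) by $\cosh\nu_jx\cosh\nu_kx$. This product is at least $1$, and
\[
\sum_{j,k}\e_j\e_k\cosh\nu_jx\cosh\nu_kx=\Big(\sum_j\e_j\cosh\nu_jx\Big)^2\ge0 .
\]
Also $\sinh x\le xe^{x^2/6}$ for $x>0$. Therefore (\ref{rsarch}) is at most $\sum_{j,k}(K(q_j-q_k)-\log2\pi)$, where
\[
K(q)=\int_0^\infty\big(e^{-x}-e^{-|q|x-x^2/2}\big)\f{dx}x=\tfrac12\,\E\log(q^2+Z^2)
\]
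and $Z$ is a standard normal variable. For $j\ne k$ we use Jensen's inequality, $K(q)\le\log|q+i|$. For $j=k$ we use $K(0)=-\f12(\gamma_0+\log2)<-0.635$, where $\gamma_0$ is Euler's constant.
\end{proof}

\begin{prop}\label{large}
If $n\ge3$, then $2X-R>0.3$.
\end{prop}
\begin{proof}
Let $\tau=\sqrt{34}$. Lemma~\ref{upper} and the bound $N'\le N^{2n}$ give
\begin{equation}\label{energy}
2X-R\ge S-\log2\pi+\f{0.635}n-\f{6.14}{n^2},
\end{equation}
where
\[
S=\f2n\sum_j\log|q_j+i\tau|-\f1{n^2}\sum_{j,k}\log|q_j-q_k+i| .
\]
The points $\xi_j=\f{q_j-i(\tau-1)}{q_j+i\tau}$ lie in the open unit disc, and
\[
|1-\xi_j\bar\xi_k|=\f{(2\tau-1)\,|q_j-q_k+i|}{|q_j+i\tau|\,|q_k+i\tau|}.
\]
Since
\[
\sum_{j,k}\log|1-\xi_j\bar\xi_k|=-\sum_{r\ge1}\f1r\Big|\sum_j\xi_j^r\Big|^2\le0,
\]
we get $S\ge\log(2\tau-1)>\log2\pi+0.528$. For $n\ge4$ the last two terms of (\ref{energy}) add up to at least $-0.225$, by concavity in $1/n$. This settles $n\ge4$.

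If $n=3$, the $q_j$ are $0,a,-a$ for some $a\ge0$, and
\[
S=\tfrac13\log\big(34(a^2+34)^2\big)-\tfrac19\log\big((a^2+1)^2(4a^2+1)\big).
\]
Now $(a^2+34)^2\ge132(a^2+1)$ and $4a^2+1\le4(a^2+1)$. Thus $S\ge\f13\log4488-\f19\log4>2.648$, and (\ref{energy}) gives $2X-R>0.33$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Suppose $\pi$ is not the trivial representation and $\Lambda(s,\pi)$ has no zero with $|\Im s|<9.2$. We must show that $\pi$ is generated by $\Delta$. The function $\Lambda(s,\pi)$ is entire, so (\ref{crit}) holds for $G_1$. Lemma~\ref{lower} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
X\le\f1n\sum_mw(m)G_1(\log m)\Re\lambda(m)\le\sqrt{CR}.
\end{equation}
Hence $2X-R\le C<\f14$, and Proposition~\ref{large} shows that $n\le2$.

If $n=1$, then $\pi$ is a nontrivial primitive Dirichlet character and $N\ge3$. So $X\ge\log(3\sqrt{34}/2\pi)>1$. Lemma~\ref{upper} with $N'=1$ gives $R<4$, which contradicts (\ref{cs}).

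Let $n=2$. The $q_j$ are $\pm a$ with $a\ge0$. Put $M=N(a^2+34)$, so that $M=4\pi^2e^{2X}$. By Lemma~\ref{upper} and (\ref{cond2}),
\begin{equation}\label{two}
4R\le4.87+\log\big(N^2(4a^2+1)\big)-4\log2\pi .
\end{equation}
Since $(a^2+34)^2\ge33.75\,(4a^2+1)$, this gives $R\le X+0.34$. Together with (\ref{cs}) and $C<\f14$ we obtain $X<0.45$, so $M<97.2$. In particular $N\le2$. If $a=0$, the right side of (\ref{two}) is then negative, which is impossible.

Thus $\pi$ is generated by a holomorphic newform of weight $k=2a+1$ and level $N\le2$. The bound on $M$ gives $k\le16$ if $N=1$, and $k\le8$ if $N=2$. Besides $\Delta$, there are exactly two such newforms:
\begin{align*}
E_4\Delta&=q+216q^2-3348q^3+\cdots&&(N=1,\ k=16,\ M=90.25),\\
\eta(z)^8\eta(2z)^8&=q-8q^2+12q^3+\cdots&&(N=2,\ k=8,\ M=92.5).
\end{align*}
For the first, $\lambda(3)<0<G_1(\log3)$. The second has a single nonzero parameter $\alpha=-2^{-1/2}$ at $2$, so $\lambda(4)=\f12>0>G_1(\log4)$. In each case we may discard this negative term from the sum in (\ref{cs}) before applying Cauchy--Schwarz. By Lemma~\ref{primes}(a), $X\le\sqrt{(X+0.34)/5}$. So $X<0.38$ and $M<85$, which excludes both forms. Only $\Delta$ remains.\hfill$\Box$

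\section{Low zeroes for arbitrary $\pi_\infty$}

Now take $G=G_2$. With $Z$ again a standard normal variable, define
\begin{align*}
\kappa(y)&=-\log\pi+\int_0^\infty\left(\f{e^{-2x}}x-\f{e^{x/2}}{\sinh x}\,e^{-x^2}\cos yx\right)dx\\
&=-\log\pi+\E\,\Re\f{\Gamma'}\Gamma\Big(\f14+\f i2(y+\sqrt2Z)\Big),
\end{align*}
and
\begin{align}
U(y)&=\f12\sum_kb_k\big(\kappa(y-k)+\kappa(y+k)\big)\notag\\
&=-\log\pi+\int_0^\infty\left(\f{e^{-2x}}x-\f{e^{x/2}}{\sinh x}\,G_2(x)\cos yx\right)dx.\label{U}
\end{align}
The function $\Re\f{\Gamma'}\Gamma(\f14+it)$ is even and increases with $|t|$, so the same is true of $\kappa$. We also have
\begin{equation}\label{kernel}
\f{xe^{x/2}}{\sinh x}=\f{x/2}{\sinh(x/2)}+\f{x/2}{\cosh(x/2)}\le2,
\end{equation}
which gives $|\kappa'|\le\sqrt\pi$.

The values of $\kappa$ can be checked from the explicit formula for $\zeta$:
\begin{align*}
\kappa(y)={}&\sqrt\pi\sum_{\gamma}e^{-(y-\gamma)^2/4}-2\sqrt\pi\,e^{1/16-y^2/4}\cos\f y4\\
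&+\sum_m\f{2\log p}{\sqrt m}e^{-\log^2m}\cos(y\log m).
\end{align*}
Here $\f12+i\gamma$ runs over the nontrivial zeroes of $\zeta$. For $0\le y\le34$, the terms with $|\gamma|>45$ or $m>50$ contribute less than $10^{-5}$. To within $0.0002$, the values of $\kappa(y_0+j)$ are as follows.
{\small
\[
\begin{array}{r|rrrrrrr}
y_0\backslash j&0&1&2&3&4&5&6\\ \hline
0&-2.5252&-2.2189&-1.5594&-.9574&-.5504&-.2798&-.0785\\
7&.0851&.2244&.3459&.4539&.5512&.6396&.7208\\
14&.7958&.8655&.9306&.9917&1.0492&1.1037&1.1552\\
21&1.2043&1.2510&1.2956&1.3384&1.3793&1.4187&1.4565\\
28&1.4930&1.5282&1.5622&1.5950&1.6268&1.6577&1.6876
\end{array}
\]}
They give the following values of $U$, to within $0.001$.
\[
\begin{array}{c|ccccccccc}
y&0&1&2&3&4&5&6&7&8\\
U(y)&.071&.127&.261&.373&.373&.278&.173&.107&.073\\ \hline
y&9&10&11&12&13&14&15&16&17\\
U(y)&.061&.064&.074&.078&.071&.084&.182&.387&.621
\end{array}
\]

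\begin{prop}\label{Upos}
$U(y)>0.04$ for all real $y$.
\end{prop}
\begin{proof}
The function $U$ is even. Differentiate (\ref{U}) four times and use (\ref{kernel}). On $[0,\pi]$ apply Cauchy--Schwarz and the orthogonality of the $\cos kx$. This gives
\[
|U^{(4)}|\le2\left(\f\pi2\sum_kb_k^2\int_0^\infty x^6e^{-2x^2}dx\right)^{1/2}+2\sum_k|b_k|\int_\pi^\infty x^3e^{-x^2}dx<0.61 .
\]
Let $\delta_j=U(j+1)-2U(j)+U(j-1)$. The cubic which interpolates $U$ at $j-1,\ldots,j+2$ takes at $j+\theta$ the value
\[
(1-\theta)U(j)+\theta U(j+1)-\tfrac16\theta(1-\theta)\big((2-\theta)\delta_j+(1+\theta)\delta_{j+1}\big).
\]
For $0\le\theta\le1$ this is at least $\min(U(j),U(j+1))-\f18\max(\delta_j,\delta_{j+1},0)$. By the table, that quantity exceeds $0.055$ for $j=0,\ldots,15$. The interpolation error is at most $\f3{128}\cdot0.61<0.015$. So the claim holds on $[0,16]$.

Let $y\ge16$. We absorb the negative terms of $U$ into positive ones. By monotonicity, $\kappa(y-17)\le\kappa(y-15)$, and for $k=3,4$ we have $\kappa(y-k)\le\kappa(y-1)$ and $\kappa(y+k)\le\kappa(y+5)$. Also
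\[
0.4\,\kappa(y+15)-0.113\,\kappa(y+17)\ge0.287\,\kappa(31)-0.226\sqrt\pi>0 .
\]
Using monotonicity once more,
\begin{align*}
2U(y)\ge{}&0.287\kappa(1)+0.14\kappa(3)+0.128\kappa(5)+0.16\kappa(7)+0.13\kappa(9)\\
&+0.2\kappa(11)+0.205\kappa(15)+0.463\kappa(21)>0.09 .\qedhere
\end{align*}
\end{proof}

\noindent{\bf Proof of Theorem~\ref{general}:} After twisting $\pi$ by $|\det|^{it_0}$ we may take $t_0=0$. Suppose there is no nontrivial zero with $|\Im s|<17.5$.

Write $\eta_j=\mu_j+\sigma_j$, where $\sigma_j$ is the real part of the corresponding $\nu$. Then $\Re\mu_j\ge0$ and $|\sigma_j|<\f12$, and the pairs $(\mu_j,\sigma_j)$ are permuted by $\sigma\mapsto-\sigma$. So in $\sum_jl(\eta_j)$ we may replace $e^{-\sigma_jx}$ by $\cosh\sigma_jx$. For $x\ge0$,
\[
\Re\big(e^{-\mu_jx}\big)\,\f{\cosh\sigma_jx}{\cosh(x/2)}=\E\cos(W_jx),
\]
where $W_j$ is the sum of $\Im\mu_j$, of $Y_{\sigma_j}$, and of an independent Cauchy variable of scale $\Re\mu_j$. We may take this expectation outside the integral, because
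\[
\int_0^\infty\f{e^{x/2}}{\sinh x}\,|G_2(x)|\,(1-\cos yx)\,dx=O(\log(2+|y|)).
\]
By (\ref{U}) and Proposition~\ref{Upos},
\[
\Re\sum_jl(\eta_j)=\sum_j\E\,U(W_j)\ge0.04\,n .
\]
By (\ref{trivial}) and Lemma~\ref{primes}(b), the sum over $m$ in (\ref{weil}) is at most $0.0395\,n$. So the right side of (\ref{weil}) is at least $0.0005\,n$. If $\Lambda(s,\pi)$ is entire, this contradicts (\ref{crit}).

Otherwise $L(s,\pi)=\zeta(s+iy)$ for some real $y$. If $|y|\le31$, one of the first two zeroes $\f12\pm14.13\ldots i$ of $\zeta$ gives a zero in the forbidden strip. If $|y|>31$, the polar terms are at most $2\sqrt\pi\cdot1.816\,e^{-49}<0.0005$ in absolute value, and the contradiction stands.\hfill$\Box$

\subsection{Open problems}

The least universal bound for the gap between consecutive ordinates is now known to be at most $35$. The function $\zeta$ shows that it is at least $28.26$, and the numerical example in \cite{BCF} indicates that it is at least $28.99$.

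\begin{ques}
What is its exact value? Among L-functions of real archimedean type, which one has the highest lowest zero after $\zeta(s)$ and $L(s,\Delta)$?
\end{ques}

\end{document}
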